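# Endpoint variation of singular integrals: a T1 theorem and the Brownian threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Torrea and Xu proved weighted bounds for the $q$-variation, $q>2$, of a truncated singular integral, assuming that this variation is already bounded on some $L^{p_0}$. For all Dini kernels, we replace that assumption by a necessary and sufficient condition on the constant function $1$. We also replace $\ell^q$ by any symmetric sequence norm in which Brownian motion has finite variation, and show that no other symmetric norm works for homogeneous kernels. Consequences include the jump inequality with the supremum over jump sizes inside the norm, variation with the optimal gauge $s^2/\log\log(1/s)$, and the exact growth $\sqrt{\log(1/(q-2))}$ of the $q$-variation norm as $q\downarrow2$.

## 1. Introduction

A *Dini kernel* on $\mathbb R^d$ satisfies $|K(x,y)|\le C_K|x-y|^{-d}$ and, for $|x-x'|\le|x-y|/2$,
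$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)|x-y|^{-d}.$$
Here $\omega$ is nondecreasing and $\|K\|:=C_K+\sum_{n\ge1}\omega(2^{-n})<\infty$. We set $\omega(t)=\omega(1/2)$ for $t>1/2$. Put
$$T_{s,t}f(x)=\int_{s<|x-y|\le t}K(x,y)f(y)\,dy,\qquad T_t=T_{t,\infty}.$$
A prime on an operator denotes its transpose. For a function $u$ of a real variable, $N_\lambda(u)$ is the supremum of the number of non-overlapping intervals $[s,t]$ with $|u(t)-u(s)|>\lambda$.

### Previous results

- For homogeneous kernels, the $q$-variation of $t\mapsto T_tf$ is bounded on $L^p$ when $q>2$ [CJRW]. The known endpoint is $\sup_\lambda\|\lambda N_\lambda^{1/2}\|_p\lesssim\|f\|_p$, with the supremum outside the norm [JSW]. Mas and Tolsa [MT] treated Lipschitz graphs for $q>2$.
- Theorem A of [MTX] gives weighted $L^p$, weak $(1,1)$ and $L^\infty$–BMO bounds for Hölder kernels and $q>2$, assuming an $L^{p_0}$ bound. De França Silva and Zorin-Kranich [dFZ] obtained sparse domination for Dini kernels, again assuming an unweighted bound.
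- The general criteria that avoid this assumption require exact cancellation:
$$T_{s,t}1=T'_{s,t}1=0\quad\text{for all }0<s<t<\infty.\tag{1.1}$$
Under (1.1) and $\int_0^1\omega(t)^{1/2}dt/t<\infty$, Chen and Hong [CH] proved the $L^2$ variation and jump bounds. Under (1.1) and Hölder regularity, Zorin-Kranich [Z1] proved sparse domination with constant $q/(q-2)$. For martingales the constant $\sqrt{q/(q-2)}$ is known [Z2].
- K. Li [Li] recently proved the classical T1 theorem for Dini kernels.

Results for rougher kernels, such as [CDHL, BS], concern $q>2$ or a fixed $\lambda$. We do not treat rough kernels.

### New results

A *symmetric norm* $X$ is a norm on finitely supported complex sequences that is invariant under permutations, depends only on the moduli of the entries, and has $\|(1,0,\dots)\|_X=1$. Such a norm is monotone in the moduli. Define
$$V_X(u;I)=\sup_{t_0<\dots<t_n\in I}\big\|(u(t_i)-u(t_{i-1}))_i\big\|_X,\qquad V_q=V_{\ell^q},$$
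$$\mathcal V_Xf(x)=\sup_{0<t_0<\dots<t_n}\big\|(T_{t_{i-1},t_i}f(x))_i\big\|_X .$$
Let $\mathcal V_X^Rf$ be the last supremum restricted to $t_n\le R$. With $W$ a standard Brownian motion, put
$$\beta_X=\mathbb E\,V_X(W;[0,1]).$$
Write $\langle\cdot\rangle_Q$ for the average over $Q$ and $\ell(Q)$ for its side length. The testing constants, with suprema over dyadic cubes, are
$$\mathfrak t=\sup_Q\sup_{0<t\le\ell(Q)}\big\langle|T_{t,\ell(Q)}1|+|T'_{t,\ell(Q)}1|\big\rangle_Q,\qquad \mathfrak t_X=\sup_Q\big\langle\mathcal V_X^{\ell(Q)}1\big\rangle_Q .$$
Both vanish under (1.1). A family $\mathcal S$ of dyadic cubes is *sparse* if $\sum_{Q'\in\mathcal S,\,Q'\subset Q}|Q'|\le4|Q|$ for all $Q\in\mathcal S$.

**Theorem 1.** *Let $K$ be a Dini kernel and $X$ a symmetric norm with $\beta_X<\infty$. The following are equivalent.*

(a) $\mathfrak t+\mathfrak t_X<\infty$.

(b) *$\mathcal V_X$ is bounded on $L^{p_0}$ for some $1<p_0<\infty$.*

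(c) *There is $C$ such that every compactly supported $f\in L^1$ admits a sparse family $\mathcal S$ with*
$$\mathcal V_Xf\le C\sum_{Q\in\mathcal S}\langle|f|\rangle_{3Q}1_Q\quad a.e.$$

*In that case one can take $C=C_d\Gamma$, where $\Gamma=\beta_X(\|K\|+\mathfrak t)+\mathfrak t_X$. Moreover,*
$$\|\mathcal V_Xf\|_{L^p(w)}\le C_{d,p}\,\Gamma\,[w]_{A_p}^{\max(1,1/(p-1))}\|f\|_{L^p(w)}\qquad(1<p<\infty),\tag{1.2}$$
$$\|\mathcal V_Xf\|_{L^{1,\infty}(w)}\le C_d\,\Gamma\,[w]_{A_1}\log(e+[w]_{A_1})\|f\|_{L^1(w)},\tag{1.3}$$
$$\|(\mathcal V_Xf)^\sharp w\|_\infty\le C_{d,w}\,\Gamma\,\|fw\|_\infty\qquad(w^{-1}\in A_1,\ f\in L_c^\infty).\tag{1.4}$$

Theorem A of [MTX] is the qualitative form of (b) ⇒ (1.2)–(1.4), for $X=\ell^q$ and Hölder kernels. The case $X=\ell^\infty$ of (a) ⇒ (b) is essentially the theorem of [Li] combined with Cotlar's inequality. We claim no novelty for that case, although our proof does not use [Li].

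The hypothesis $\beta_X<\infty$ and the dependence on $\beta_X$ are optimal.

**Theorem 2.** *Let $K(x,y)=\Omega\big(\frac{x-y}{|x-y|}\big)|x-y|^{-d}$, where $\Omega\not\equiv0$ is Dini continuous with mean zero. Let $1<p<\infty$. For every symmetric norm $X$,*
$$\|\mathcal V_X\|_{L^p\to L^p}\approx\beta_X,$$
*with constants independent of $X$. In particular, either both sides are finite or both are infinite.*

Let $\psi(s)=c\int_0^s u\,du/\log\log(e^e+1/u)$, normalized by $\psi(1)=1$. This function is convex and comparable to $s^2/\log\log(e^e+1/s)$. Let $\ell^\psi$ denote its Luxemburg norm.

**Corollary 3.** *Let $K$ be a Dini kernel satisfying (1.1), or the Cauchy kernel $1/(z(y)-z(x))$, where $z(x)=x+i\phi(x)$ and $\phi:\mathbb R\to\mathbb R$ is Lipschitz. Then $\Gamma\le C(K)\beta_X$. In particular, (c) and (1.2)–(1.4) hold for:*

1. *the operator $f\mapsto\sup_{\lambda>0}\lambda\,N_\lambda(t\mapsto T_tf(x))^{1/2}$, with the supremum taken pointwise;*
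2. *the operator $\mathcal V_{\ell^\psi}$;*
3. *the operators $\mathcal V_{\ell^q}$, $2<q\le3$, with $\Gamma\le C(K)\sqrt{\log\frac q{q-2}}$.*

*For the kernels of Theorem 2, the rate in 3 is attained, and $\psi$ cannot be replaced by a Young function $\tilde\psi$ with $\tilde\psi(s)/\psi(s)\to\infty$ as $s\to0$.*

To our knowledge, all three statements are new even for the Hilbert transform on unweighted $L^2$.

**Sources of ideas.** Passing from Brownian motion to martingales by embedding goes back to Monroe and Lépingle [Lé]. Comparison with dyadic martingales comes from [JKRW, JSW]. Grouping scales into blocks of doubling length appears in [HRT]. Lemmas 6–8 adapt arguments of [MTX, KZ, Z1], and the stopping argument in Section 5 follows Lacey and Lerner [La, Le]. The main new step is Proposition 9.

Unless indicated otherwise, implicit constants depend only on $d$. In Sections 2–5, $\beta=\beta_X<\infty$. We write $M$ for the Hardy–Littlewood maximal operator and $M_rf=M(|f|^r)^{1/r}$.

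## 2. Variation and martingales

The seminorm $V_X$ is subadditive over intervals that share an endpoint. It satisfies $V_X\le V_1$ and
$$V_X(uv)\le\sup|u|\,V_X(v)+\sup|v|\,V_X(u).$$

Suppose the index set is partitioned into intervals $I$. Among the increments of a given sequence $t_0<\dots<t_n$, consider those joining different intervals. Each $I$ contains at most one left endpoint and at most one right endpoint of such increments. Hence
$$V_2(u)^2\le\sum_I\Big(V_2(u;I)^2+4\sup_I|u|^2\Big).\tag{2.1}$$
If the $I$ are finite intervals of integers and $v_m=\varepsilon_I(u_{\max I}-u_m)$ for $m\in I$, then
$$V_X(v)\le3\sup_I|\varepsilon_I|\;V_X(u).\tag{2.2}$$
Indeed, consider the increments of $v$ inside intervals, its values at the left endpoints above, and its values at the right endpoints. Each of these three families is dominated by $\sup|\varepsilon_I|$ times increments of $u$ over non-overlapping intervals.

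We use two standard facts.

- If $V_X(W;[0,1])<\infty$ almost surely, then $\beta_X<\infty$, and its $L^r$ norm is at most $C_r\beta_X$ for $r<\infty$. This is Fernique's theorem and the equivalence of Gaussian moments [LT, §3.1].
- A real $L^2$ martingale $(Y_n)$ with $Y_0=0$ has the law of $(W_{\tau_n})$, where the $\tau_n$ are increasing stopping times with $\mathbb E\tau_n=\mathbb EY_n^2$. This is Skorokhod's embedding [HH, Theorem A.1].

**Lemma 4.** *We have $V_X\lesssim\beta V_2$, and in particular $\beta\gtrsim1$. Every $L^2$ martingale $(Y_n)_{0\le n\le L}$ satisfies*
$$\|V_X(Y)\|_2\lesssim\beta\|Y_L-Y_0\|_2.$$

*Proof.* If $\sum|a_i|^2=1$, split $[0,1]$ into intervals of lengths $|a_i|^2$. Jensen's inequality, applied to the moduli of the Brownian increments, gives $\beta\ge\sqrt{2/\pi}\,\|a\|_X$.

For the second claim it suffices to show that $\mathbb EV_X(W;[0,\tau])^2\lesssim\beta^2\mathbb E\tau$ for stopping times $\tau$. For $k\in\mathbb Z$ let
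$$p_k=\mathbb P(\tau>4^k),\qquad Z_k=1_{\tau>4^k}\,V_X(W;[4^k,4^{k+1}]).$$
The two factors of $Z_k$ are independent, so scaling gives $\|Z_k\|_r\lesssim_r\beta2^kp_k^{1/r}$. By subadditivity and continuity at $0$, $V_X(W;[0,\tau])\le\sum_kZ_k$. Finally,
$$\mathbb E\Big(\sum_kZ_k\Big)^2\le2\sum_{k\le l}\|Z_k\|_4\|Z_l\|_{4/3}\lesssim\beta^2\sum_{k\le l}2^{(k-l)/2}(4^kp_k)^{1/4}(4^lp_l)^{3/4}.$$
By Hölder's inequality for each fixed $l-k$, this is $\lesssim\beta^2\sum_k4^kp_k\lesssim\beta^2\mathbb E\tau$. ∎

Let $E_k$ be averaging over dyadic cubes of side $2^{-k}$, and put
$$D_k=E_{k+1}-E_k,\qquad\Delta_{j,n}=E_{j+n}-E_{j-n}=\sum_{j-n\le i<j+n}D_i .$$
Lemma 4 applies to dyadic martingales on $\mathbb R^d$, by working on each cube of the initial generation.

Until the end of Section 5 we normalize $\|K\|\le1$, and we put
$$\eta_n=2^{-n/4}+\omega(4\sqrt d\,2^{-n})\qquad(n\ge0).$$
The letter $N$ ranges over $1,2,4,\dots$, and $N^-=\lfloor N/2\rfloor$. Since $\eta_n$ is nonincreasing,
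$$\sum_NN\eta_{N^-}\lesssim\sum_n\eta_n\lesssim1.\tag{2.3}$$

**Lemma 5.** *Let $U_j$, $0\le j<J$, be operators on $L^2$ such that*
$$\|(I-\Delta_{j,n})U_j\|+\|U_j(I-\Delta_{j,n})\|\lesssim\eta_n\qquad(n\ge0).$$
*Then $\|V_X(m\mapsto\sum_{j<m}U_jf)\|_2\lesssim\beta\|f\|_2$.*

*Proof.* We have $\|U_j-\Delta_{j,n}U_j\Delta_{j,n}\|\lesssim\eta_n$ and $\Delta_{j,0}=0$. Thus $U_j=\sum_NU_j^N$, where
$$U_j^N=\Delta_{j,N}U_j\Delta_{j,N}-\Delta_{j,N^-}U_j\Delta_{j,N^-}.$$
These operators satisfy $\|U_j^N\|\lesssim\eta_{N^-}$ and $U_j^N=\Delta_{j,N}U_j^N\Delta_{j,N}$.

Restrict $j$ to one residue class modulo $2N$. The projections $\Delta_{j,N}$ then correspond to successive disjoint blocks of generations. So $(U_j^Nf)_j$ is a martingale difference sequence, and $\sum_j\|U_j^Nf\|_2^2\lesssim\eta_{N^-}^2\|f\|_2^2$. Apply Lemma 4, sum over the $2N$ classes, and use (2.3). ∎

## 3. Kernel estimates

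**Lemma 6.** *Let $1<r\le2$, let $f\in L^r$ have compact support, and let $|x-x'|\le h$. Then*
$$V_2\big(T_tf(x)-T_tf(x');[4h,\infty)\big)\lesssim_r\mu:=\sup_{u\ge h}\langle|f|^r\rangle_{B(x,u)}^{1/r}.$$

*Proof.* Put $\chi_t(y)=1_{|x-y|>t}-1_{|x'-y|>t}$. The difference equals
$$\int_{|x-y|>t}(K(x,y)-K(x',y))f(y)\,dy+\rho(t),\qquad\rho(t)=\int K(x',y)f(y)\chi_t(y)\,dy.$$
The first term has total variation $\lesssim\mu$ by the Dini condition.

Let $4h\le u\le s<t\le2u$. Then $\chi_s-\chi_t$ is supported on a set of measure $\lesssim hu^{d-1}$, on which $|K(x',y)|\lesssim u^{-d}$. Also
$$|\chi_s-\chi_t|^r\le1_{s<|x-y|\le t}+1_{s<|x'-y|\le t}.$$
Applying Hölder's inequality to each increment and summing gives
$$V_r(\rho;[u,2u])^r\lesssim u^{-dr}(hu^{d-1})^{r-1}u^d\mu^r=(h/u)^{r-1}\mu^r.$$
Use $V_2\le V_r$ and sum over $u=2^kh$, $k\ge2$. ∎

For a cube $P$ with centre $z_P$, put $\theta_P(x)=\ell(P)/|x-z_P|$.

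**Lemma 7.** *Let $b=\sum_Pb_P\in L^1$, where the $b_P$ have mean zero and are supported on disjoint dyadic cubes $P$. Suppose that $\theta_P=\theta_P(x)\le1/(2\sqrt d)$ for all $P$, and put $\mu_P=\|b_P\|_1|x-z_P|^{-d}$. Then*
$$V_2(T_tb(x);(0,\infty))\lesssim\sum_P\omega(\sqrt d\,\theta_P)\mu_P+\Big(\sum_P\theta_P^{1/2-d}\mu_P^2\Big)^{1/2}.$$

*Proof.* Let $\kappa_P=\int K(x,y)b_P(y)\,dy$. By cancellation, $|\kappa_P|\le\omega(\sqrt d\,\theta_P)\mu_P$. Write
$$T_tb_P(x)=\kappa_P1_{t<|x-z_P|}+\rho_P(t).$$
The step functions give the first sum. Each $\rho_P$ has total variation $\lesssim\mu_P$, and it vanishes unless $|t-|x-z_P||\le\sqrt d\,\ell(P)/2$.

For fixed $t$, cubes with $\rho_P(t)\ne0$ satisfy $\theta_P\approx\ell(P)/t\lesssim1$. There are $\lesssim(t/\ell)^{d-1}$ of them with side $\ell$. Hence $\sum_{P:\rho_P(t)\ne0}\theta_P^{d-1/2}\lesssim1$. By Cauchy–Schwarz,
$$\Big|\sum_P(\rho_P(t)-\rho_P(s))\Big|^2\lesssim\sum_P\theta_P^{1/2-d}|\rho_P(t)-\rho_P(s)|^2.$$
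Summing over a partition gives the second sum. ∎

Define
$$S_jf(x)=V_2\big(T_{t,2^{-j}}f(x)-E_jf(x)\,T_{t,2^{-j}}1(x);\ [2^{-j-1},2^{-j}]\big).$$
The function of $t$ vanishes at $t=2^{-j}$, so $S_jf$ also bounds its supremum.

**Lemma 8.** *For $n\ge0$,*
$$\|S_jE_{j-n}g\|_2\lesssim2^{-n/2}\|g\|_2,\qquad\|S_jD_{j+n}g\|_2\lesssim\eta_n\|g\|_2.\tag{3.1}$$
*Consequently $\sum_j\|S_jf\|_2^2\lesssim\|f\|_2^2$.*

*Proof.* Rescale to $j=0$. The size bound gives
$$S_0g(x)\lesssim\int_{|y|\le1}|g(x+y)-E_0g(x)|\,dy.$$
So $S_0$ is bounded on $L^2$, and we may assume that $n$ is large. If $g=E_{-n}g$, then $E_0g=g$ and $\|g(\cdot+y)-g\|_2\lesssim2^{-n/2}\|g\|_2$ for $|y|\le1$. This proves the first estimate.

If $g=D_ng$, then $E_0g=0$. Apply Lemma 7 to the pieces $g1_P$, where $P$ has side $2^{-n}$ and meets $\{y:1/2\le|x-y|\le1\}$. Here $2^{-n-1}\le\theta_P\le2^{2-n}$ and $\mu_P\lesssim\|g\|_{L^1(P)}\le2^{-nd/2}\|g\|_{L^2(P)}$. We obtain $S_0g(x)\lesssim\eta_n\|g\|_{L^2(B(x,2))}$, which proves the second estimate.

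Sublinearity now gives $\|S_jf\|_2\lesssim\sum_i\eta_{|i-j|}\|D_if\|_2$. Young's inequality finishes the proof. ∎

Put
$$K_j=T_{2^{-j-1},2^{-j}},\qquad a_j=K_j1,\qquad c_j=K_j'1-K_j1.$$
Then $\|a_j\|_\infty+\|c_j\|_\infty\lesssim1$. For $n\ge0$ and $p\in\{2,\infty\}$,
$$\|(I-E_{j+n})K_j\|_{p\to p}+\|(I-E_{j+n})K_j'\|_{p\to p}\lesssim\eta_n.\tag{3.2}$$
Indeed, for $j=0$ and large $n$, both kernels are bounded by a constant times
$$\omega(2\sqrt d\,2^{-n})1_{|x-y|\le1}+1_{\operatorname{dist}(|x-y|,\{1/2,1\})\le\sqrt d\,2^{-n}}.$$

When $c_j$ is integrated over a cube $P$, the contributions of $P\times P$ cancel. Only points within $2^{-j}$ of $\partial P$ remain, so $\|E_{j-n}c_j\|_\infty\lesssim2^{-n}$. Together with (3.2), this gives
$$\|(I-E_{j+n})a_j\|_\infty+\|(I-E_{j+n})c_j\|_\infty+\|E_{j-n}c_j\|_\infty\lesssim\eta_n.\tag{3.3}$$

## 4. The main estimate

The next result says that, after subtracting a local average of $f$ times the truncations of $1$, the variation is controlled without any hypothesis on $\mathfrak t_X$.

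**Proposition 9.** *Suppose $\|K\|+\mathfrak t\le1$. Let $Q$ be a dyadic cube, $R=\ell(Q)$ and $f\in L^\infty$. Put $F(t)=E_mf$ for $2^{-m-1}<t\le2^{-m}$. Then*
$$\Big\langle\sup_{t\le R}|T_{t,R}1|^4\Big\rangle_Q\lesssim1,\tag{4.1}$$
$$\big\langle V_X\big(T_{t,R}f-F(t)\,T_{t,R}1;(0,R]\big)\big\rangle_Q\lesssim\beta\|f\|_\infty,\tag{4.2}$$
$$\langle\mathcal V_X^Rf\rangle_Q\lesssim(\beta+\mathfrak t_X)\|f\|_\infty.\tag{4.3}$$

*Proof.* By scaling and locality, assume $R=1$ and $|f|\le1_{3Q}$. The product rule gives
$$V_X(F\cdot T_{t,1}1)\le\mathcal V^1_X1+\sup_t|T_{t,1}1|\;V_X(F).$$
So (4.3) follows from (4.1), (4.2), Lemma 4 and Cauchy–Schwarz.

By monotone convergence it suffices to prove (4.1) and (4.2) for $t\ge2^{-J}$, uniformly in $J$. Below, $0\le j<J$ and $0\le m\le J$. Put
$$A_m=\sum_{j<m}a_j=T_{2^{-m},1}1,\qquad A^*=\max_m|A_m|,\qquad c=\sum_{j<J}c_j.$$

**Step 1: consequences of $\mathfrak t\le1$.** Let $k\ge0$ and $m=\min(k,J)$. By (3.3) and the definition of $\mathfrak t$,
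$$\|(I-E_k)A_m\|_\infty\lesssim1,\qquad E_k|A_J-A_m|\le1.$$
Thus $E_k|A_J-E_kA_J|\lesssim1$ for all $k\ge0$, and $|E_0A_J|\le1$. The dyadic John–Nirenberg inequality gives $\|A_J\|_{L^4(Q)}\lesssim1$. The same bounds give $|A_m-E_mA_J|\lesssim1$. Using Doob's inequality, and repeating the argument for the transposed kernel, we obtain
$$\|A^*\|_{L^4(Q)}+\|c\|_{L^2(Q)}\lesssim1.\tag{4.4}$$
This implies (4.1), since $|T_{t,2^{-m}}1|\lesssim1$ for $2^{-m-1}<t\le2^{-m}$.

For such $t$, the function in (4.2) is the sum of
$$G_m=\sum_{j<m}K_jf-A_mE_mf$$
and the function defining $S_mf$. The latter contribution is controlled by (2.1) and Lemmas 4 and 8. It remains to prove $\|V_X(G)\|_{L^1(Q)}\lesssim\beta$.

**Step 2: splitting $K_j$.** For $\gamma\in L^\infty$, the dyadic paraproduct and its transpose are
$$\Pi_\gamma g=\sum_iD_i\gamma\,E_ig,\qquad\Pi_\gamma'g=\sum_iE_i(D_i\gamma\,D_ig).$$
Carleson's embedding theorem gives
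$$\|\Pi_\gamma g\|_2^2=\sum_i\|D_i\gamma\,E_ig\|_2^2\lesssim\|\gamma\|_\infty^2\|g\|_2^2.\tag{4.5}$$
Define also
$$L_j[\gamma]g=\gamma g-\sum_{i\ge j}E_i\gamma\,D_ig.$$
This operator equals its transpose and has norm at most $2\|\gamma\|_\infty$. Set
$$L_j=L_j[a_j],\qquad U_j=K_j-L_j-\Pi'_{c_j}.$$
We claim that Lemma 5 applies to $U_j$. It suffices to prove $\|U_jg\|_2+\|U_j'g\|_2\lesssim\eta_n\|g\|_2$ in the following two cases.

*Case $E_{j+n}g=0$.* The terms $K_jg$ and $K_j'g$ are controlled by transposing (3.2). In $L_jg$, $\Pi_{c_j}g$ and $\Pi'_{c_j}g$, applying $I-E_{j+n}$ to the symbol does not change the result. These terms are therefore controlled by (3.3).

*Case $g=E_{j-n}g$.* Apply (3.1) to $K$ and to its transpose. Up to errors of norm $\lesssim\eta_n\|g\|_2$, we get $K_jg=a_jg$ and $K_j'g=(a_j+c_j)g$. With $\gamma=E_{j-n}c_j$, we have exactly
$$L_jg=a_jg,\qquad\Pi'_{c_j}g=\Pi'_\gamma g,\qquad\Pi_{c_j}g=c_jg-\gamma g+\Pi_\gamma g.$$
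The main terms cancel in both $U_jg$ and $U_j'g$, and $\|\gamma\|_\infty\lesssim\eta_n$. This proves the claim.

Now
$$G_m=\sum_{j<m}U_jf+\Big(\sum_{j<m}L_jf-A_mE_mf\Big)+\sum_{j<m}\Pi'_{c_j}f.$$
Lemma 5 controls the first term.

**Step 3: the second term.** Since $f-E_mf=\sum_{i\ge m}D_if$, this term equals $Z_m-Y_m$, where
$$Y_m=\sum_{0\le i<m}E_iA_{i+1}\,D_if,\qquad Z_m=\sum_{j<m}\sum_{i\ge m}(a_j-E_ia_j)D_if.$$
The sequence $Y$ is a martingale on $Q$. By (4.4) and the Doob and Burkholder inequalities,
$$\|Y_J\|_{L^2(Q)}\le\Big\|\sup_{i\ge0}E_iA^*\Big\|_{L^4(Q)}\Big\|\Big(\sum_i|D_if|^2\Big)^{1/2}\Big\|_4\lesssim1.$$
So Lemma 4 controls $V_X(Y)$.

In $Z_m$, insert the uniformly convergent expansion
$$a_j=E_ja_j+\sum_N(E_{j+N}-E_{j+N^-})a_j.$$
The term $E_ja_j$ contributes nothing. Fix $N$ and write $\gamma_j$ for the $N$-th summand. Then $\|\gamma_j\|_\infty\lesssim\eta_{N^-}$, and $E_i\gamma_j=\gamma_j$ for $i\ge j+N$.

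Restrict $j$ to one residue class modulo $N$, and put
$$H=\sum_j\sum_{j\le i<j+N}E_i\gamma_j\,D_if.$$
By orthogonality, $\|H\|_2\lesssim\eta_{N^-}$. The contribution of this class to $Z_m$ vanishes outside the disjoint blocks $(j,j+N]$. On such a block it equals
$$\gamma_j\,(E_{j+N}f-E_mf)-(E_{j+N}H-E_mH).$$
By (2.2), applied pointwise, and Lemma 4, its $X$-variation has $L^2$ norm $\lesssim\beta\eta_{N^-}$. Summing over the $N$ classes and using (2.3) gives $\|V_X(Z)\|_2\lesssim\beta$.

**Step 4: the third term.** Write
$$\sum_{j<m}\Pi'_{c_j}f=\Pi'_{E_mc}f+\sum_{j<J}\Pi'_{1_{j<m}c_j-E_mc_j}f.\tag{4.6}$$
The first sequence on the right has increments $E_m(D_mc\,D_mf)$. Its total variation therefore has $L^1(Q)$ norm at most $\|c\|_{L^2(Q)}\|f\|_{L^2(Q)}\lesssim1$.

In the last sum, expand $c_j=\sum_N(\Delta_{j,N}-\Delta_{j,N^-})c_j$. Fix $N$ and again write $\gamma_j$ for the $N$-th summand. By (3.3), the expansion converges uniformly and $\|\gamma_j\|_\infty\lesssim\eta_{N^-}$. The contribution of $\gamma_j$ is
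$$w_{j,m}=\sum_{j-N\le i<j+N}(1_{j<m}-1_{i<m})E_i(D_i\gamma_j\,D_if).$$
It vanishes unless $|m-j|<N$. Its supremum and its total variation in $m$ are at most $2\Phi_j$, where
$$\Phi_j=\sum_{j-N\le i<j+N}E_i|D_i\gamma_j\,D_if|.$$
For $g\ge0$, Cauchy–Schwarz and (4.5) give
$$\int\Phi_jg=\sum_{j-N\le i<j+N}\int|D_if|\,|D_i\gamma_j|\,E_ig\lesssim\eta_{N^-}\|\Delta_{j,N}f\|_2\|g\|_2.$$
Thus $\|\Phi_j\|_2\lesssim\eta_{N^-}\|\Delta_{j,N}f\|_2$.

When $j$ runs over one class modulo $2N$, the supports in $m$ are disjoint and the $\Delta_{j,N}$ are mutually orthogonal. So (2.1) gives $\|V_2(\sum_jw_{j,\cdot})\|_2\lesssim\eta_{N^-}$. Sum over the $2N$ classes, and use (2.3) and $V_X\lesssim\beta V_2$. This controls (4.6) and completes the proof. ∎

## 5. Proof of Theorem 1

**(b) ⇒ (a).** In the testing constants for $Q$, the function $1$ may be replaced by $1_{3Q}$. Hölder's inequality then bounds $\mathfrak t_X$. Since $|T_{s,t}f|\le\mathcal V_Xf$, the operators $T_{s,t}$ are uniformly bounded on $L^{p_0}$, and their transposes on $L^{p_0'}$. This bounds $\mathfrak t$.

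**(a) ⇒ (c).** Normalize $\|K\|+\mathfrak t=1$, so that $\Gamma=\beta+\mathfrak t_X$. We claim that each dyadic cube $Q$ has disjoint dyadic subcubes $Q'$ with $\sum|Q'|\le|Q|/2$ and
$$1_Q\mathcal V_X^{\ell(Q)}f\le C_d\Gamma\langle|f|\rangle_{3Q}1_Q+\sum_{Q'}1_{Q'}\mathcal V_X^{\ell(Q')}f\quad\text{a.e.}\tag{5.1}$$

We may assume that $f$ is supported in $3Q$ and $\langle|f|\rangle_{3Q}=1$. Take the Calderón–Zygmund decomposition $f=g+b$, $b=\sum_Pb_P$, at a large height depending only on $d$. Then $\|g\|_\infty\lesssim1$ and $\|b_P\|_1\lesssim|P|$. We choose the height so that
$$\mathcal E=\bigcup_PB\big(z_P,10\sqrt d\,\ell(P)\big)\quad\text{satisfies}\quad|\mathcal E|\le2^{-d-3}|Q|.$$
Put
$$\mathcal M(x)=\sum_P\Big(\omega\big(2\sqrt d\,\theta_P(x)\big)+\theta_P(x)^{1/2}\Big)\theta_P(x)^d.$$
The Dini condition gives $\int_{\mathcal E^c}\mathcal M\lesssim\sum_P|P|\lesssim|Q|$. Let
$$G=\big\{x\in Q\setminus\mathcal E:\ \mathcal V_X^{\ell(Q)}g(x)\le C\Gamma,\ \ \mathcal M(x)\le C,\ \ Mf(x)\le C\big\}.$$
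By (4.3), Chebyshev's inequality and the weak type of $M$, we have $|Q\setminus G|\le2^{-d-2}|Q|$ if $C=C_d$ is large. Lemma 7, with $\mu_P\lesssim\theta_P^d$, shows that $\mathcal V_X^{\ell(Q)}f\lesssim\Gamma$ on $G$.

Let the $Q'$ be the maximal dyadic subcubes of $Q$ with $|Q'\setminus G|>2^{-d-1}|Q'|$. They cover $Q\setminus G$ up to a null set, and $\sum|Q'|\le|Q|/2$. By maximality $|Q'\setminus G|\le|Q'|/2$, so each $Q'$ contains a point $x'\in G$. To prove (5.1), it remains to show that
$$V_X\big(T_tf(x);[\ell(Q'),\ell(Q)]\big)\lesssim\Gamma\qquad(x\in Q').$$

Let $h=\sqrt d\,\ell(Q')$. The total variation on $[\ell(Q'),4h]$ is $\lesssim Mf(x')\lesssim1$. On $[4h,\ell(Q)]$, Lemma 6 bounds the contribution of $g$ by
$$\mathcal V_X^{\ell(Q)}g(x')+C\beta\|g\|_\infty\lesssim\Gamma.$$
For $b$, only cubes $P$ containing a point $y$ with $|x-y|>4h$ contribute. Since $x'\notin\mathcal E$, such a cube satisfies
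$$3h<|x'-y|\le\tfrac{21}{20}|x'-z_P|.$$
Hence $|x-z_P|\ge|x'-z_P|/2$, that is, $\theta_P(x)\le2\theta_P(x')$. Lemma 7 at $x$ bounds the contribution of these cubes by $C\beta(\mathcal M(x')+\mathcal M(x')^{1/2})\lesssim\Gamma$. This proves (5.1).

Now choose $R=2^k$ with $\operatorname{supp}f\subset B(0,R)$, and iterate (5.1) starting from every dyadic cube of side $R$. Almost every point lies in only finitely many of the selected cubes. We obtain the bound in (c) for $\mathcal V_X^Rf$, with a family whose packing constant is at most $2$.

Finally,
$$\mathcal V_Xf(x)\le\mathcal V_X^Rf(x)+C\|f\|_1(R+|x|)^{-d}.$$
To dominate the last term, add to the family all dyadic cubes of side greater than $R$ that have a vertex at the origin. The packing constant becomes at most $4$. This proves (c).

**(c) ⇒ (b), (1.2), (1.3).** The sparse operators in (c) satisfy (1.2) and (1.3) with $\Gamma=1$; see [LN, Le] and [DLR]. The restriction to compact support is removed by Fatou's lemma, since $\mathcal V_Xf\le\liminf_n\mathcal V_X(f1_{B(0,n)})$.

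**Proof of (1.4).** We argue as in [MTX]. Let $1<r\le2$, and let $Q\ni x_0$ be any cube, with centre $z$ and diameter $h$. Put $f_1=f1_{B(z,6h)}$ and $f_2=f-f_1$. The $L^r$ bound gives $\langle\mathcal V_Xf_1\rangle_Q\lesssim_r\Gamma M_rf(x_0)$.

For $x\in Q$, the function $T_tf_2(x)$ is constant for $t\le4h$. Lemma 6 therefore gives
$$|\mathcal V_Xf_2(x)-\mathcal V_Xf_2(z)|\lesssim_r\beta M_rf(x_0).$$
Hence $(\mathcal V_Xf)^\sharp\lesssim_r\Gamma M_rf$. If $w^{-1}\in A_1$, choose $r>1$ with $w^{-r}\in A_1$. Then $M_rf\lesssim_w\|fw\|_\infty w^{-1}$, and (1.4) follows. ∎

## 6. Proof of Theorem 2

The upper bound follows from Theorem 1, since $\mathfrak t=\mathfrak t_X=0$.

For the lower bound, write $K(x,y)=k(x-y)$. For $\xi\ne0$ put
$$\varphi(t)=\mathrm{p.v.}\int_{|y|\le t}k(y)e^{-iy\cdot\xi}\,dy.$$
Then $\varphi(0+)=0$. The limit $\varphi(\infty)$ exists and equals the Fourier multiplier of $\mathrm{p.v.}\,k$ at $\xi$ [St, Ch. II, §4]. Since $k\ne0$, we can fix $\xi$ with $\varphi(\infty)\ne0$.

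Let $Q$ be the unit cube, fix $n$, and let $L$ be large. Put
$$e_j(x)=e^{iL^{2j}\xi\cdot x},\qquad f=1_{3Q}\,n^{-1/2}\sum_{j=1}^ne_j,\qquad t_l=L^{-2l-1}\quad(0\le l\le n).$$
By homogeneity, uniformly on $Q$ as $L\to\infty$,
$$T_{t_l,t_0}f=n^{-1/2}\sum_{j=1}^n\big(\varphi(L^{2j-1})-\varphi(L^{2j-2l-1})\big)e_j=\varphi(\infty)\,n^{-1/2}\sum_{j\le l}e_j+o(1).$$
On any fixed cube, $(e_1,\dots,e_n)$ converges in law to independent uniform variables $(\zeta_1,\dots,\zeta_n)$ on the unit circle. Indeed, the average of $\prod_je_j^{m_j}$ tends to zero for every nonzero $(m_j)\in\mathbb Z^n$, by the Riemann–Lebesgue lemma. Using Khintchine's inequality to bound $\lim_L\|f\|_p$, we obtain
$$\mathbb E\,V_X\Big(l\mapsto n^{-1/2}\sum_{j\le l}\operatorname{Re}\zeta_j\Big)\le C_{p,\Omega}\|\mathcal V_X\|_{p\to p}.$$
Fix $\nu$, restrict $l$ to multiples of $n2^{-\nu}$, and let $n\to\infty$ through powers of two. The central limit theorem and Fatou's lemma give
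$$\mathbb E\,V_X(W;2^{-\nu}\mathbb Z\cap[0,1])\le\sqrt2\,C_{p,\Omega}\|\mathcal V_X\|_{p\to p}.$$
As $\nu\to\infty$, the left side increases to $\beta_X$. ∎

## 7. Proof of Corollary 3

### The three norms

**Weak $\ell^2$.** Let $\|a\|_X=\sup_nn^{-1/2}\sum_{i\le n}a_i^*$, where $a^*$ is the decreasing rearrangement of $|a|$. Then $V_X(u)\approx\sup_\lambda\lambda N_\lambda(u)^{1/2}$.

Put $\sigma_0=0$ and $\sigma_{i+1}=\inf\{t>\sigma_i:|W_t-W_{\sigma_i}|=\lambda/2\}$. If $|W_t-W_s|>\lambda$, then $(s,t]$ contains some $\sigma_i$. The variables $4\lambda^{-2}(\sigma_{i+1}-\sigma_i)$ are independent and positive, with a common law not depending on $\lambda$. The exponential Chebyshev inequality gives, for an absolute $c>0$,
$$\mathbb P\big(N_\lambda(W|_{[0,1]})\ge n\big)\le\mathbb P(\sigma_n\le1)\le e^{4\lambda^{-2}-cn}.$$
By Borel–Cantelli, $\sup_{k\ge0}4^{-k}N_{2^{-k}}<\infty$ almost surely. Also, $N_\lambda$ is nonincreasing in $\lambda$ and vanishes for large $\lambda$. Thus $V_X(W;[0,1])<\infty$ almost surely, and $\beta_X<\infty$.

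**The gauge $\psi$.** Taylor [Ta] proved that the supremum of $\sum_i\psi(|W_{t_i}-W_{t_{i-1}}|)$ over partitions of $[0,1]$ is almost surely finite. He also proved that it is almost surely infinite for any gauge $\tilde\psi$ with $\tilde\psi/\psi\to\infty$ at $0$. The latter condition is preserved when $\tilde\psi$ is dilated. Hence $\beta_{\ell^\psi}<\infty$ and $\beta_{\ell^{\tilde\psi}}=\infty$.

**The norms $\ell^q$.** Let $2<q\le3$ and $\Lambda=\log\frac q{q-2}>1$. For $0<s\le1$ we have $s^{q-2}\log\log(e^e+1/s)\lesssim\Lambda$. To see this, put $s=e^{-v}$ and $\varepsilon=q-2$, and use $\log(3+v)\le\log(3/\varepsilon)+\log(1+\varepsilon v)$. So $s^q\lesssim\Lambda\psi(s)$, whence $\|a\|_{\ell^q}\lesssim\Lambda^{1/2}\|a\|_{\ell^\psi}$ and $\beta_{\ell^q}\lesssim\Lambda^{1/2}$.

Conversely, Lewko and Lewko [LL] proved that the squared $2$-variation of the first $n$ steps of a standard Gaussian random walk is almost surely asymptotic to $2n\log\log n$. By Fatou's lemma and Hölder's inequality, for $n\ge3$,
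$$(\log\log n)^{1/2}\lesssim\mathbb E\,V_2\big(W;\{0,\tfrac1n,\dots,1\}\big)\le n^{1/2-1/q}\beta_{\ell^q}.$$
Taking $n=\lceil e^{q/(q-2)}\rceil$ gives $\beta_{\ell^q}\approx\Lambda^{1/2}$.

Theorems 1 and 2 now prove the corollary under (1.1), including the optimality statements.

### The Cauchy kernel

We first note a general Tb criterion. If $\mathfrak t<\infty$, $b\in L^\infty$ and $\operatorname{Re}b\ge1$, then
$$\mathfrak t_X\le\sup_Q\langle\mathcal V_X^{\ell(Q)}b\rangle_Q+C_d\,\beta_X(\|K\|+\mathfrak t)\|b\|_\infty.\tag{7.1}$$
Indeed, apply Proposition 9 with $f=b$, and put $A(t)=T_{t,R}1$. Since $|F|\ge1$, we have $V_X(A)\le V_X(FA)+\sup|A|\,V_X(F)$. Now use (4.1), (4.2) and Lemma 4.

The Cauchy kernel is a Dini kernel. Its truncations are uniformly bounded on $L^2$ [CMM], so $\mathfrak t<\infty$. Take $b=1+i\phi'$, and write $g_t^\pm(x)=t^{-1}\int_0^tg(x\pm u)\,du$. Direct integration gives
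$$T_{t,R}b=\log b_t^--\log b_t^++\log b_R^+-\log b_R^-.$$
The logarithm is $1$-Lipschitz on the line of real part $1$. By (7.1) and locality, it therefore suffices to prove
$$\|V_X(t\mapsto g_t^\pm)\|_2\lesssim\beta_X\|g\|_2\tag{7.2}$$
and apply it to $g=b1_{3Q}$.

Following [JKRW], let $\tilde S_jg$ be the supremum of the modulus plus the $2$-variation of $g_t^\pm-E_jg$ on $[2^{-j-1},2^{-j}]$. Then $\tilde S_0g(x)\lesssim V_2(\Psi;[0,1])$, where
$$\Psi(t)=\int_0^t\big(g(x\pm u)-E_0g(x)\big)\,du.$$
The first estimate in (3.1) follows for $\tilde S_j$ exactly as before. If $g=D_ng$ with $n\ge0$, at most two incomplete dyadic intervals contribute to an increment of $\Psi$. Hence
$$|\Psi(t)-\Psi(s)|^2\le2^{1-n}\int_s^t|g(x\pm u)|^2\,du,$$
which gives the second estimate with $2^{-n/2}$ in place of $\eta_n$. Thus $\sum_j\|\tilde S_jg\|_2^2\lesssim\|g\|_2^2$. Now (2.1) and Lemma 4 give (7.2). ∎

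**Remark.** The condition $\mathfrak t_X<\infty$ does not follow from $L^2$ boundedness and the existence of principal values. Take
$$K(x,y)=\alpha'(\log|x-y|)\,|x-y|^{-d},\qquad\alpha(u)=\frac{\sin u}{\log(e+u^2)}.$$
This is a smooth standard kernel, and $T_{s,t}1=T'_{s,t}1=c_d(\alpha(\log t)-\alpha(\log s))$. Theorem 1 with $X=\ell^\infty$ bounds its maximal truncation. Since $\alpha(-\infty)=0$, principal values exist for test functions, and hence almost everywhere for all $f\in L^2$.

Now take $f=1_{B(0,2)}$, $|x|<1$ and $t_j=e^{-\pi(j+1/2)}$. Then $|T_{t_{j+1},t_j}f(x)|\approx1/\log j$ for large $j$, which lies in no $\ell^q$ with $q<\infty$. So the conjecture in [CH, §1], that almost everywhere convergence along a sequence implies the $q$-variation bound along it, is false as stated.
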